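# FO Model Checking over SLP-Compressed Structures in Nondeterministic Logspace

Claude

*Autonomous unpublished manuscript*

**Abstract.** A straight-line program (SLP) can describe a relational structure exponentially larger than itself. On such inputs, checking a fixed first-order sentence can be hard for any level of the polynomial hierarchy. For $c$-bounded SLPs, Lohrey (LICS 2005) placed the problem between NL and P and left its exact complexity open. We show that it is NL-complete, and that a bound on the rank of the nonterminals is all that is needed. Our main result removes even this bound for sparse structures: on every nowhere dense class, the problem is in NL for arbitrary SLPs. Among subgraph-closed classes this is optimal, since every other such class gives problems that are hard for each level of the polynomial hierarchy.

## 1 Introduction

The *data complexity* of first-order logic (FO) is the complexity of deciding $\mathcal U\models\phi$ when the sentence $\phi$ is fixed and the finite structure $\mathcal U$ is the input. If $\mathcal U$ is given explicitly, logarithmic space suffices. In this work $\mathcal U$ is compressed, and we ask when a comparable bound holds in terms of the compressed size.

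**Model checking over compressed data.** We use *straight-line programs* (SLPs), also called hierarchical graph definitions [13]. An SLP $D$ has one production for each nonterminal. The right-hand side is a structure with references to other nonterminals, and each reference is attached through a tuple of *contact nodes*. The number of contact nodes of a nonterminal is its *rank*. Expanding all references yields a structure $\mathrm{val}(D)$, which can have exponential size.

Lohrey [14] classified the complexity of model checking on such inputs. For each $i$ there is a fixed FO-sentence whose model checking problem is $\Sigma_i^{\mathsf P}$-complete. He also studied two restrictions.

- An SLP is *apex* if no reference is attached to a contact node. Here the data complexity of FO is NL-complete.
- An SLP is *$c$-bounded* if all ranks are at most $c$ and every right-hand side has at most $c$ references. Here the data complexity is NL-hard and in P.

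The gap between NL and P for $c$-bounded SLPs was left open in [14].

**Main results.** We first close this gap.

**Theorem 1.** *For every $c$ and every FO-sentence $\phi$, deciding $\mathrm{val}(D)\models\phi$ for SLPs $D$ of rank at most $c$ is in* NL. *For a suitable $\phi$, the problem is* NL*-complete already for $2$-bounded SLPs.*

Both restrictions above concern the way in which a structure is compressed. Our main result restricts only the structure itself. It applies, for instance, to planar graphs, to graphs of bounded degree and to graphs excluding a fixed minor.

**Theorem 2.** *Let $\mathcal C$ be a class of graphs. Consider the problem of deciding $\mathrm{val}(D)\models\phi$ for an arbitrary SLP $D$, under the promise that the Gaifman graph of $\mathrm{val}(D)$ is in $\mathcal C$.*

1. *If $\mathcal C$ is nowhere dense, the problem is in* NL *for every FO-sentence $\phi$.*
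2. *If $\mathcal C$ is closed under subgraphs and not nowhere dense, then for every $i$ it is $\Sigma_i^{\mathsf P}$-hard for some FO-sentence $\phi$.*

Our method resembles the enumeration algorithm of Lohrey, Maneth and Schmid [15] for apex SLPs of bounded degree. That algorithm names nodes by paths through the SLP, a representation we adopt. For each nonterminal it precomputes a small *expansion*, namely a ball around the right-hand side, and it finds every local configuration in the expansion of the topmost nonterminal involved. The expansions are inspired by a technique from [14].

In our setting these balls can be exponentially large, and the contact nodes cannot all be tracked. For example, let $A_1,\dots,A_{n+1}$ have rank $2n$, and let $A_i$ refer to $A_{i+1}$ twice, the second time with contact nodes $2i-1$ and $2i$ exchanged. Then $A_{n+1}$ is attached in $2^n$ ways, even if the value is a forest.

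Our expansions add to the right-hand side only the *hubs*, the nodes with many short disjoint paths to the contact nodes. By looking at the topmost expansion that contains a node, we show that one set of constant size separates the node locally from the contact nodes at all levels of its derivation. A finite amount of information about the node can then be carried upwards with constantly many pointers. Each quantifier becomes a reachability problem.

**Related work.** Many graph problems become PSPACE-complete on SLPs [12]. Fixpoint logics on SLPs are studied in [7], and MSO-enumeration on compressed forests in [16]. A string analogue of Theorem 1 is the evaluation of circuits over aperiodic monoids [1]. For explicit structures, nowhere denseness is the limit of fixed-parameter tractability on subgraph-closed classes [2, 8]; see [3] for the more general monadically dependent classes. None of these results gives an NL bound for SLPs of bounded rank or for SLPs that produce sparse structures.

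Two of our tools adapt known ideas. Lemma 5 is a version of Gaifman's theorem [6] that preserves rank and radius. Such theorems go back to [8], and recent ones are due to Grohe and Schweikardt [9] and Dreier and Toruńczyk [5]. The use of greedily chosen scattered sets follows [4, 5]. We prove the version we need, since it must tolerate a changing set of constants. Combining locality with small local separators is an idea from [19], and Lemma 12 resembles the passage from strong to weak colouring numbers [11].

## 2 General Notations

### 2.1 Relational structures and first-order logic

Structures are finite and have a fixed relational signature of arbitrary arity. We add constant symbols when needed. The *Gaifman graph* joins two distinct nodes if they occur together in a tuple of some relation. Paths in a structure are paths in this graph. We write $a\in\bar z$ if $a$ is an entry of the tuple $\bar z$.

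The *type* $\mathrm{tp}_q(\mathcal U,\bar a)$ is the set of FO-formulas of quantifier rank at most $q$ that hold for $\bar a$ in $\mathcal U$. For each $q$ and each length of $\bar a$ there are finitely many types. Moreover, $\mathrm{tp}_{q+1}(\mathcal U,\bar a)$ is determined by the set $\{\mathrm{tp}_q(\mathcal U,\bar a,x):x\in\mathcal U\}$. We use the following Feferman–Vaught composition theorem; see [17].

**Fact 3.** *Let $\mathcal U$ be the union of structures $\mathcal V$ and $\mathcal W$ whose universes intersect exactly in the entries of $\bar c$. For $\bar a$ in $\mathcal V$ and $\bar b$ in $\mathcal W$, the type $\mathrm{tp}_q(\mathcal U,\bar a,\bar b)$ is a fixed function of $\mathrm{tp}_q(\mathcal V,\bar c,\bar a)$ and $\mathrm{tp}_q(\mathcal W,\bar c,\bar b)$.*

### 2.2 Nowhere dense classes

A class $\mathcal C$ is *nowhere dense* if for each $\ell$ there is a clique that cannot be turned into a subgraph of a member of $\mathcal C$ by subdividing each edge at most $\ell$ times. We need two consequences of the results of Nešetřil and Ossona de Mendez [18].

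**Fact 4.**

1. *If $\mathcal C$ is nowhere dense, then for every $r$ there are $h$ and $n_0$ with the following property. For each $G\in\mathcal C$ and each set $X$ of $n_0$ vertices of $G$, there are a set $Y$ of at most $h$ vertices and two vertices of $X\setminus Y$ at distance greater than $r$ in $G-Y$.*
2. *If $\mathcal C$ is closed under subgraphs and not nowhere dense, then there is an $\ell\ge0$ such that $\mathcal C$ contains, for every graph, the result of subdividing each edge exactly $\ell$ times.*

### 2.3 The machine model

A function is *NL-computable* if a deterministic logspace transducer with an NL oracle computes it. These functions are closed under composition. Since NL is closed under complement [10, 20], an NL-computable predicate is in NL. Thus NL-computable subroutines may be nested to any constant depth.

A path between two given vertices of an acyclic digraph is NL-computable: always move to the first successor from which the target is reachable.

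## 3 Locality in Uncompressed Structures with Constants

Let $C$ be a finite set of constant symbols. A node is *named* if it is the value of a constant, and *unnamed* otherwise. For $Z\subseteq C$ and terms $u,u'$, the *path atom* $\delta^Z_\ell(u,u')$ states that $u$ and $u'$ are joined by a path of length at most $\ell$ whose inner nodes avoid the values of $Z$. We call $\ell$ its *radius*.

The logic FO⁺ is FO with path atoms, which count as quantifier-free. We write $\mathrm{dist}$ for distance in the Gaifman graph with all named nodes deleted. On unnamed nodes, $\delta^C_\ell$ expresses $\mathrm{dist}\le\ell$.

Fix $q\ge0$ and $\rho_0\ge1$, and put
$$m=q+1,\qquad \rho_{j+1}=8^{m^2+1}\rho_j .$$
For $0\le j\le q$, let $\mathcal F_j$ consist of the Boolean combinations of:

- relation atoms and equalities;
- path atoms of radius at most $2\rho_j$;
- path atoms of radius at most $2\rho_q$ in which one of the two terms is a constant;
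- if $j\ge1$, formulas $\exists y\,\psi$ and $\exists y\,(\delta^Z_\ell(x,y)\wedge\psi)$, where $\psi\in\mathcal F_{j-1}$, $\ell\le\rho_j$, and $x\neq y$ is a variable.

Every FO⁺-formula of quantifier rank at most $q$ with radii at most $\rho_0$ is in $\mathcal F_q$. Conversely, formulas in $\mathcal F_q$ have quantifier rank at most $q$ and radii at most $2\rho_q$.

The set $\mathcal L_j\subseteq\mathcal F_j$ of *local* formulas is defined in the same way, with three restrictions. Every atom contains a variable, every superscript is $C$, and quantifiers occur only in the form
$$\exists y\,\big(\delta^C_\ell(x,y)\wedge y\notin C\wedge\psi\big),\qquad \psi\in\mathcal L_{j-1},\ \ell\le\rho_j .$$
Both families increase with $j$. Up to equivalence, they contain finitely many formulas with given free variables.

When a formula of $\mathcal L_q$ is evaluated at an unnamed node $a$, its variables stay within distance $\rho_1+\dots+\rho_q\le2\rho_q$ of $a$. So it only inspects nodes on paths of length at most $4\rho_q$ that start in $a$ and contain no named node except possibly the last. This bound does not depend on $|C|$.

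For $\beta(y)\in\mathcal L_{q-1}$ and $\lambda\le\rho_q$, choose any inclusion-maximal set $X_{\beta,\lambda}$ of unnamed nodes that satisfy $\beta$ and have pairwise distance greater than $\lambda$. A *profile* of the structure consists of the truth values of the sentences in $\mathcal F_q$ and the numbers $\min(m+1,|X_{\beta,\lambda}|)$. For $q=0$ the numbers are absent. A profile has constant size.

**Lemma 5.** *For $\phi(x)\in\mathcal F_q$ and unnamed $a$, the truth value of $\phi(a)$ is a fixed function of any profile of the structure and of the set of formulas in $\mathcal L_q$ that hold at $a$.*

The proof is in Appendix A. It is essential that the same $q$ and the same radii occur on both sides, because we apply the lemma an unbounded number of times in succession.

## 4 Straight-Line Programs for Relational Structures

We follow the notation of [15]. An SLP $D$ has finitely many nonterminals, one of which is the initial nonterminal $S$, of rank $0$. The production of a nonterminal $A$ consists of:

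- a non-empty structure $\mathcal U_A$;
- a tuple $\tau_A$ of $\mathrm{rank}(A)$ distinct *contact nodes* of $\mathcal U_A$;
- a list of *references* $e=(B,\sigma)$, where $B$ is a nonterminal and $\sigma$ is a tuple of $\mathrm{rank}(B)$ distinct nodes of $\mathcal U_A$.

The relation "$A$ refers to $B$" must be acyclic. To obtain $\mathrm{val}(A)$, add to $\mathcal U_A$ a fresh copy of $\mathrm{val}(B)$ for each reference $(B,\sigma)$, and identify $\tau_B$ with $\sigma$. The contact nodes of $\mathrm{val}(A)$ are the entries of $\tau_A$, and its other nodes are *internal*. We put $\mathrm{val}(D)=\mathrm{val}(S)$.

### 4.1 Representation of nodes

A reference $e=(B,\sigma)$ of $A$ gives an injection $\eta_e:\mathrm{val}(B)\to\mathrm{val}(A)$. The images of the internal nodes are said to lie *below $e$*. The tuples of $\mathrm{val}(A)$ are those of $\mathcal U_A$ and the $\eta_e$-images of those of the $\mathrm{val}(B)$. This gives the following observation.

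**Observation 6.** *Consider a path in $\mathrm{val}(A)$ that starts below $e$. Up to and including its first node that is not below $e$, it is the $\eta_e$-image of a path in $\mathrm{val}(B)$. That node, if it exists, is an entry of $\sigma$.*

An *$A$-path* is a sequence $p$ of consecutive references that starts at $A$. If it ends in $B$, composition gives an injection $\eta_p:\mathrm{val}(B)\to\mathrm{val}(A)$. Each node of $\mathrm{val}(A)$ is uniquely of the form $\eta_p(v)$, where either $p$ is empty and $v\in\mathcal U_A$, or $v$ is an internal node of $\mathcal U_B$. Our algorithms read and write the node as the pair $(p,v)$. The path $p$ is its *origin*.

### 4.2 Two subroutines

The next two lemmas hold for all SLPs and are proved in Appendix B. The decision version of Lemma 8 is known from [14].

**Lemma 7.** *Given $D$, $A$ and a constant number of nodes of $\mathrm{val}(A)$, one can compute in logarithmic space an SLP $D'$ with $\mathrm{val}(D')\cong\mathrm{val}(A)$ in which these nodes belong to the initial right-hand side. All other productions of $D'$ are productions of $D$. Nodes can be translated in both directions in logarithmic space.*

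**Lemma 8.** *Let $\gamma(\bar y)$ be a fixed positive Boolean combination of relation atoms, equalities and inequalities, possibly with constants. Given $D$, $A$ and values of the constants, it is NL-computable to find a tuple satisfying $\gamma$ in $\mathrm{val}(A)$ or to report that there is none.*

A path atom is an existentially quantified formula of this form. Hence the truth value of a quantifier-free FO⁺-sentence is NL-computable.

## 5 FO Model Checking over SLPs of Bounded Rank

Theorem 1 has a short direct proof, which also shows the plan of the general algorithm. Computing the types of all nonterminals bottom-up would take unboundedly many dependent steps. We use induction on the quantifier rank instead.

**Proposition 9.** *Fix $c$, $q$ and $k$. Given an SLP of rank at most $c$, a nonterminal $A$ and a tuple $\bar a$ of at most $k$ nodes of $\mathcal U_A$, the type $\mathrm{tp}_q(\mathrm{val}(A),\bar a)$ is NL-computable.*

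*Proof.* We use induction on $q$, for all $k$ simultaneously. The case $q=0$ follows from Lemma 8. For the step to $q+1$, we compute the set of all types $\mathrm{tp}_q(\mathrm{val}(A),\bar a,x)$. The nodes $x\in\mathcal U_A$ are covered by the induction hypothesis.

For a reference $e=(B,\sigma)$ of a nonterminal $A'$, let $A'-e$ be a new nonterminal whose production is that of $A'$ without $e$. Then $\mathrm{val}(A')$ is the union of $\mathrm{val}(A'-e)$ and a copy of $\mathrm{val}(B)$, and the two intersect in $\sigma$. By Fact 3, for $\bar b$ in $\mathcal U_{A'}$ and $x$ in $\mathrm{val}(B)$,
$$\mathrm{tp}_q\big(\mathrm{val}(A'),\bar b,\eta_e(x)\big)=F\Big(\mathrm{tp}_q(\mathrm{val}(B),\tau_B,x),\ \mathrm{tp}_q(\mathrm{val}(A'-e),\sigma,\bar b)\Big).\tag{1}$$
Here $F$ is a finite table that depends only on $q$ and the lengths of the tuples. Its second argument is NL-computable by induction.

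Form a digraph on the pairs $(B,\theta)$, where $\theta$ is a type of quantifier rank $q$ for tuples of length $\mathrm{rank}(B)+1$. For each reference $e=(B,\sigma)$ of each $A'$ and each $\theta$, add the edge
$$(B,\theta)\longrightarrow\big(A',\,F(\theta,\mathrm{tp}_q(\mathrm{val}(A'-e),\sigma,\tau_{A'}))\big).$$
The sources are the pairs $(B,\mathrm{tp}_q(\mathrm{val}(B),\tau_B,x))$ for internal nodes $x$ of $\mathcal U_B$. This digraph is NL-computable.

By (1) and induction along the references, $(B,\theta)$ is reachable from a source if and only if $\theta=\mathrm{tp}_q(\mathrm{val}(B),\tau_B,x)$ for some internal node $x$ of $\mathrm{val}(B)$. Applying (1) with $\bar b=\bar a$ to the references of $A$ and the reachable pairs gives the remaining types. ∎

*Proof of Theorem 1.* For the upper bound, apply Proposition 9 to $S$ and the empty tuple.

For completeness we include the lower bound, which is known from [14]. Reachability in acyclic digraphs of outdegree at most two is NL-complete. Turn each vertex into a nonterminal of rank $0$ that refers to its successors and has a single node in its right-hand side. Put this node into a unary relation $P$ only for the target vertex, and let the start vertex be initial. The target is reachable if and only if $\mathrm{val}(D)\models\exists x\,P(x)$. ∎

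## 6 FO Model Checking over SLP-Compressed Nowhere Dense Structures

An *$r$-fan* from a node $x$ onto a set $T\not\ni x$ consists of one path of length at most $r$ from $x$ to each node of $T$, such that any two of the paths share only $x$. An *$(r,t)$-hub* of $A$ is an internal node of $\mathrm{val}(A)$ with an $r$-fan in $\mathrm{val}(A)$ onto a set of $t$ contact nodes. We derive Theorem 2(1) from the following statement about arbitrary SLPs.

**Theorem 10.** *For every FO-sentence $\phi$ there is an $r$ such that, for every $t\ge1$, the following problem is in* NL*: given an SLP $D$ and a list of the $(r,t)$-hubs of each nonterminal, decide whether $\mathrm{val}(D)\models\phi$.*

Note that $r$ does not depend on $t$. This allows us to choose $t$ according to $r$ and the class of structures.

### 6.1 Expansions of nonterminals

Fix $r$ and $t$. The *expansion* $\mathcal E(A)$ consists of the nodes of $\mathcal U_A$ and the $(r,t)$-hubs of $A$. With the lists as part of the input, a node of an expansion can be stored as a pointer of logarithmic length.

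**Lemma 11.**

1. *If $e=(B,\sigma)$ is a reference of $A$ and $\eta_e(z)\in\mathcal E(A)$, then $z\in\mathcal E(B)$.*
2. *For each node $z\notin\mathcal E(A)$ of $\mathrm{val}(A)$, there is a set of at most $tr$ nodes, not containing $z$, that meets every path of length at most $r$ from $z$ to a contact node.*

*Proof.* (1) If $z$ is a contact node, it lies in $\mathcal U_B$. Otherwise $\eta_e(z)$ is below $e$, so it is a hub of $A$. Cut each path of its fan at the first node that is not below $e$. By Observation 6, the resulting paths show that $z$ is a hub of $B$.

(2) Take a maximal family of such paths that pairwise share only $z$. It has fewer than $t$ members. Their nodes other than $z$ form the required set. ∎

The separators in part (2) need not lie in the expansion, and they may change completely from one level to the next. The following lemma repairs both defects. Put $s=(tr+1)^r$.

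**Lemma 12.** *For every node $x$ of $\mathrm{val}(D)$ there is a set $Z^*$ of at most $s$ nodes with the following property. Let $p$ be a prefix of the origin of $x$, ending in $A$. Then every path of length at most $r$ in $\mathrm{val}(A)$ from $\eta_p^{-1}(x)$ to a contact node meets $\eta_p^{-1}(Z^*)\cap\mathcal E(A)$.*

*Proof.* Let $z$ be a node of $\mathrm{val}(D)$, and let $p$ be a prefix of its origin that ends in $A$. Call $z$ *visible at $p$* if $\eta_p^{-1}(z)\in\mathcal E(A)$. A node is visible at its origin. By Lemma 11(1), if it is visible at a prefix, then it is visible at all longer prefixes.

If $z$ is invisible at some prefix, let $p(z)$ be the longest such prefix. Apply Lemma 11(2) there, and let $N(z)$ be the image of the resulting set in $\mathrm{val}(D)$. If $z$ is visible at all prefixes, put $N(z)=\emptyset$. Define
$$Z_0=\{x\},\qquad Z_{i+1}=\bigcup_{z\in Z_i}N(z),\qquad Z^*=Z_0\cup\dots\cup Z_r .$$
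Then $|Z^*|\le\sum_{i\le r}(tr)^i\le s$.

Consider a path $\pi$ as in the statement, and identify the nodes of $\mathrm{val}(A)$ with their $\eta_p$-images. Start with $z_0=x$. Suppose that $z_i\in Z_i$ lies on $\pi$ but not in $\mathcal E(A)$. Then $z_i$ is internal in $\mathrm{val}(A)$ and invisible at $p$, so $p$ is a prefix of $p(z_i)$.

The remainder of $\pi$ leads from $z_i$ to a contact node of $A$. By Observation 6, an initial part of it runs inside the copy at $p(z_i)$ and ends in a contact node of that copy. Hence $\pi$ contains a node $z_{i+1}\in N(z_i)\subseteq Z_{i+1}$ strictly after $z_i$.

The path has at most $r+1$ nodes and ends in $\mathcal E(A)$. So some $z_i$ with $i\le r$ belongs to $\mathcal E(A)$. ∎

### 6.2 The model checking algorithm

Theorem 10 follows by applying the next proposition to $\psi=\phi$, with $x$ as a dummy variable.

**Proposition 13.** *For all $q$ and $\rho_0$ there is an $r_0$ such that the following holds for all $r\ge r_0$ and $t\ge1$. Let $\psi(x)$ be an FO⁺-formula of quantifier rank at most $q$ with radii at most $\rho_0$ and any number of constants. Given an SLP with its lists of $(r,t)$-hubs, a nonterminal $A$ and values of the constants, it is NL-computable to find a node of $\mathrm{val}(A)$ satisfying $\psi$ or to report that there is none.*

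*Proof.* We use induction on $q$ and the notation of Section 3. Choose $r_0\ge4\rho_q$. If $q>0$, we also require $r_0$ to be at least the bound that the induction hypothesis gives for quantifier rank $q-1$ and radius $2\rho_q$.

By Lemma 7, we may assume that we search in $\mathrm{val}(S)$ and that the values $\bar c$ of the constants lie in $\mathcal U_S$. The lists remain valid, because the new initial nonterminal has no hubs and the other productions are unchanged.

**Evaluating sentences and profiles.** For any nonterminal $A$ and any constant number of given nodes of $\mathrm{val}(A)$ as constants, the following are NL-computable.

- *Quantifier-free sentences*, of any fixed radius, by Lemma 8.
- *Sentences of quantifier rank at most $q$ with radii at most $2\rho_q$.* Each is a Boolean combination of quantifier-free sentences and sentences $\exists y\,\psi'$ to which the induction hypothesis applies.
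- *A profile.* We build $X_{\beta,\lambda}$ greedily. Having found $w_1,\dots,w_i$, we add them as new constants and search for a node satisfying
$$\beta(y)\wedge y\notin C\wedge\bigwedge_{j\le i}\neg\delta^C_\lambda(w_j,y),$$
where $C$ is the old set of constants. This formula has quantifier rank at most $q-1$. We stop when the search fails or $m+1$ nodes have been found.

In particular, we can test $\psi$, or any formula in $\mathcal F_q$, at a node that is given explicitly.

**States.** Let $\bar z$ be a tuple in $\mathrm{val}(A)$, and let $x\notin\bar z$ be an internal node. We say that $\bar z$ *shields* $x$ if every path of length at most $r$ from $x$ to a contact node meets $\bar z$. The *local type* of $x$ over $\bar z$ is obtained by regarding $\bar z$ as the constants. It records which formulas of $\mathcal L_q$ hold at $x$, and which atoms $\delta^{\bar z}_\ell(x,z_i)$ with $\ell\le r$ hold.

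A *state* is a triple $(A,\bar z,\theta)$, where $A\ne S$, the tuple $\bar z$ consists of at most $s$ nodes of $\mathcal E(A)$, and $\theta$ is a local type. There are polynomially many states. A node $x$ of $\mathrm{val}(A)$ *realizes* the state if $\bar z$ shields $x$ and $\theta$ is the local type of $x$ over $\bar z$.

**Moving up one reference.** Let $(B,\bar z,\theta)$ be a state and $e$ a reference to $B$ in the production of $A$. A tuple $\bar z'$ over $\mathcal E(A)$ of bounded length is *admissible* if all its entries below $e$ belong to $\eta_e(\bar z)$. Suppose that $x$ realizes the state, and put $x'=\eta_e(x)$. Then $x'\notin\bar z'$ for admissible $\bar z'$.

**Claim 14.** *From the state, the reference $e$ and an admissible $\bar z'$, without knowing $x$, the following are NL-computable:*

1. *the truth value at $x'$ in $\mathrm{val}(A)$ of each formula in $\mathcal F_q$ with constants $\bar z'$;*
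2. *the truth value of $\delta^{\bar z'}_\ell(x',w)$ for $\ell\le r$ and $w\in\mathcal U_A\cup\bar z'$.*

*Proof of the claim.* Call a path in $\mathrm{val}(A)$ *short* if it starts in $x'$, has length at most $r$, and avoids $\eta_e(\bar z)$ except possibly at its last node. By Observation 6 and shielding, a short path is the image of a path in $\mathrm{val}(B)$, and each of its nodes is below $e$ or in $\eta_e(\bar z)$. By admissibility, it contains no entry of $\bar z'$ outside $\eta_e(\bar z)$.

For (1), regard $\eta_e(\bar z)$ and $\bar z'$ together as the constants $C$. Since $r\ge4\rho_q$, a formula in $\mathcal L_q$ evaluated at $x'$ only inspects nodes on short paths. Each of its atoms contains a variable, whose value is below $e$, so the relevant tuples all come from $\mathrm{val}(B)$.

We can therefore translate such a formula into a local formula over $\bar z$. Rename each constant with a value in $\eta_e(\bar z)$ to the corresponding entry of $\bar z$, replace atoms with any other constant as an argument by *false*, and change the superscripts to $\bar z$. The truth value of the result can be read from $\theta$.

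Now compute a profile of $\mathrm{val}(A)$ with constants $C$ and apply Lemma 5. This covers the formulas in (1), because a formula in $\mathcal F_q$ over $\bar z'$ is also in $\mathcal F_q$ over $C$.

For (2), the node $w$ is either in $\eta_e(\bar z)$ or not below $e$. So a path of length at most $r$ from $x'$ to $w$ meets $\eta_e(\bar z)$, and its part up to the first such node is short. Hence $\delta^{\bar z'}_\ell(x',w)$ holds if and only if there are $i$ and $\ell'\le\ell$ such that $\theta$ contains $\delta^{\bar z}_{\ell'}(x,z_i)$ and
$$\eta_e(z_i)=w\qquad\text{or}\qquad \eta_e(z_i)\notin\bar z'\ \wedge\ \delta^{\bar z'}_{\ell-\ell'}(\eta_e(z_i),w).$$
The displayed condition is a quantifier-free sentence about given nodes. ◁

The claim yields the local type $\theta'$ of $x'$ over $\bar z'$. It also decides whether $\bar z'$ shields $x'$, since this means that $\delta^{\bar z'}_r(x',w)$ fails for all contact nodes $w\notin\bar z'$. For a state that is not realized, the procedure may return arbitrary values.

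**The state graph.** The *candidates* of $A$ are the nodes of $\mathcal U_A$ and the nodes of $\eta_e(\mathcal E(B))$ for the references $e=(B,\sigma)$ of $A$. We define an acyclic digraph on the states.

- A state $(A,\bar z,\theta)$ is *initial* if some candidate of $A$ realizes it. Candidates are given explicitly, so this can be tested.
- There is an edge labelled $e$ from $(B,\bar z,\theta)$ to $(A,\bar z',\theta')$ if $e$ is a reference to $B$ in the production of $A$, the tuple $\bar z'$ is admissible, and Claim 14 reports shielding and the local type $\theta'$.
- A state $(B,\bar z,\theta)$ is *final* if, for some reference $e$ to $B$ in the production of $S$, Claim 14 with $\bar z'=\bar c$ reports that $\psi$ holds. The tuple $\bar c$ is admissible because it lies in $\mathcal U_S$.

This digraph is NL-computable. The algorithm first tests $\psi$ at all candidates of $S$. If none satisfies it, the algorithm looks for a path from an initial to a final state. It takes a candidate realizing the first state and outputs its image under the references on the path, followed by a reference witnessing that the last state is final.

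**Correctness.** By Claim 14, each state on such a path is realized by the corresponding image of the candidate. Thus the output satisfies $\psi$.

Conversely, let $x$ satisfy $\psi$ and not be a candidate of $S$. We use the notation from the proof of Lemma 12. The longest prefix $p(x)$ at which $x$ is invisible exists and is non-empty. Since $x$ is visible at the next prefix, it is the image of a candidate of the nonterminal at the end of $p(x)$.

For each non-empty prefix $p$ of $p(x)$, ending in $A$, let $\bar z_p$ list $\eta_p^{-1}(Z^*)\cap\mathcal E(A)$. This tuple does not contain $\eta_p^{-1}(x)$, because $x$ is invisible at $p$. By Lemma 12 it shields that node. So $\eta_p^{-1}(x)$ realizes a state $(A,\bar z_p,\theta_p)$.

If $pe$ is also a prefix of $p(x)$, then Lemma 11(1) shows that every entry of $\bar z_p$ below $e$ belongs to $\eta_e(\bar z_{pe})$. Hence there is an edge from the state for $pe$ to the state for $p$. The state for $p(x)$ is initial, and the state for the prefix of length one is final. So the algorithm finds a path. ∎

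### 6.3 Computing the hubs

**Lemma 15.** *Let $\mathcal C$ be nowhere dense. For every $r$ there is a $t$ such that the lists of $(r,t)$-hubs are NL-computable for all SLPs in which every nonterminal is reachable from $S$ and whose value has its Gaifman graph in $\mathcal C$.*

*Proof.* Take $h$ and $n_0$ from Fact 4(1) for the radius $2r$, and put $t=2h+1$. Let $G\in\mathcal C$, and let $T$ be a set of $t$ vertices. We claim that fewer than $n_0$ vertices have an $r$-fan onto $T$.

Otherwise, there are a set $Y$ with $|Y|\le h$ and two such vertices $x,x'\notin Y$ at distance greater than $2r$ in $G-Y$. At most $h$ paths of each fan meet $Y$. Hence some vertex of $T$ is reached from both $x$ and $x'$ by paths of length at most $r$ in $G-Y$, a contradiction.

Each $\mathrm{val}(A)$ embeds into $\mathrm{val}(D)$, so the same bound holds in $\mathrm{val}(A)$. We run through all nonterminals $A$ and all sets $T$ of $t$ contact nodes of $A$. Having an $r$-fan onto $T$ and being different from given nodes is expressed by an existentially quantified formula as in Lemma 8. Thus at most $n_0$ successive applications of that lemma find all nodes with such a fan. We output the internal ones. ∎

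*Proof of Theorem 2(1).* Take $r$ from Theorem 10 and $t$ from Lemma 15. Delete the unreachable nonterminals, compute the hubs, and apply Theorem 10. ∎

Theorem 10 also covers the two classical restrictions. If all ranks are at most $c$, there are no $(r,c+1)$-hubs, which gives Theorem 1 again. In an apex SLP, a node within distance $r$ of a contact node has an origin of length at most $r$. There are polynomially many such nodes, and each can be tested with Lemma 8. This recovers the apex theorem of [14].

### 6.4 The lower bound

*Proof of Theorem 2(2).* By [14], there is a sentence $\phi$ whose model checking problem on arbitrary SLPs is $\Sigma_i^{\mathsf P}$-hard. Take $\ell$ from Fact 4(2).

We modify every right-hand side as follows. Mark its original nodes by a new unary relation. Replace each tuple $(a_1,\dots,a_k)$ of a relation $R$ by new internal nodes $u,u_1,\dots,u_k$, where $u$ is marked $P_R$ and $u_j$ is marked $Q_j$. Join $u$ to $u_j$ and $u_j$ to $a_j$ by fresh paths of length $\ell+1$.

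This takes logarithmic space. The Gaifman graph of the new value arises from a simple graph by subdividing each edge $\ell$ times, so it belongs to $\mathcal C$.

For original nodes, $R(x_1,\dots,x_k)$ held if and only if there are nodes $u\in P_R$ and $u_j\in Q_j$ such that each $u_j$ is within distance $\ell+1$ of both $u$ and $x_j$. This is FO-expressible. Substituting it into $\phi$ and restricting the quantifiers of $\phi$ to original nodes completes the reduction. ∎

The bound in Theorem 2(1) cannot be lowered either. The NL-hardness reduction in Section 5 produces edgeless structures, and every subgraph-closed class with graphs of unbounded size contains all edgeless graphs.

## 7 Conclusions and Outlook

The data complexity of FO is NL-complete on $c$-bounded SLPs, and it stays in NL when only the rank is bounded. On subgraph-closed classes, with no restriction on the SLP, it is either in NL or hard for every level of the polynomial hierarchy. The dividing line is nowhere denseness. In the positive cases, model checking therefore lies in $\mathsf{NC}^2$ and in deterministic space $O(\log^2|D|)$.

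Two questions remain. Our separators are formed by deleting nodes, so the method does not apply to dense hereditary classes. Which of these admit an NL bound? Also, the number of pointers we store depends on the sentence. Can the nondeterministic space be reduced to $f(\phi)+O(\log|D|)$?

## A Omitted Details from Section 3

Throughout, free variables are evaluated at unnamed nodes. We first show that local formulas split over distant tuples.

**Lemma 16.** *For tuples with $\mathrm{dist}(\bar x,\bar y)>2\rho_j$, each $\phi(\bar x,\bar y)\in\mathcal L_j$ is equivalent to a Boolean combination of formulas $\alpha(\bar x)\in\mathcal L_j$ and $\beta(\bar y)\in\mathcal L_j$.*

*Proof.* An atom with variables from both sides is false. Consider a quantifier $\exists w$ guarded by a variable of $\bar x$; the other case is symmetric. Every witness satisfies $\mathrm{dist}(\bar xw,\bar y)>\rho_j\ge2\rho_{j-1}$. Apply induction to the quantified formula, pass to disjunctive normal form, and move the conjuncts in $\bar y$ out of the quantifier. ∎

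*Proof of Lemma 5.* We prove the following by induction on $j$. Each $\phi(\bar x)\in\mathcal F_j$ with $|\bar x|\le m-j$ is equivalent to a Boolean combination of formulas in $\mathcal L_j$ and statements about the profile. The lemma is the case $j=q$.

Sentences are part of the profile, and Boolean connectives are immediate. So let $\bar x$ be non-empty.

**Atoms.** A relation atom or equality that contains a variable is local. For a path atom between variables, split the path at its first and last named node. Then $\delta^Z_\ell(x,y)$ is equivalent to
$$\delta^C_\ell(x,y)\ \vee\bigvee_{\substack{c,c'\in C\\ \ell_1+\ell_2+\ell_3\le\ell}}\Big(\delta^C_{\ell_1}(x,c)\wedge\big[c,c'\notin Z\wedge\delta^Z_{\ell_2}(c,c')\big]\wedge\delta^C_{\ell_3}(y,c')\Big).\tag{2}$$
Here $c\notin Z$ refers to values, and the bracketed part is a sentence in $\mathcal F_0$. For a constant $u$, the atom $\delta^Z_\ell(x,u)$ is likewise equivalent to the disjunction of $\delta^C_\ell(x,u)$ and the formulas
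$$\delta^C_{\ell_1}(x,c)\wedge\big[c\notin Z\wedge\delta^Z_{\ell-\ell_1}(c,u)\big].$$

**Named witnesses.** Let $\phi$ be $\exists y\,\psi$ or $\exists y\,(\delta^Z_\ell(x,y)\wedge\psi)$, with $\psi\in\mathcal F_{j-1}$. Substituting a constant for $y$ keeps $\psi$ in $\mathcal F_{j-1}$. Indeed, a guard that starts at $y$ becomes a path atom with a constant, and such atoms are allowed at every level. So named witnesses are covered by induction and the case of atoms.

**Unnamed witnesses.** If there is a guard, expand it by (2). In the disjuncts that pass through constants, move the parts without $y$ out of the quantifier and add $\delta^C_{\ell_3}(y,c')$ to $\psi$. Apply the induction hypothesis to the quantified formulas and distinguish cases according to the profile. We are left with formulas
$$\exists y\,(\delta^C_\ell(x,y)\wedge y\notin C\wedge\psi)\qquad\text{and}\qquad\exists y\,(y\notin C\wedge\psi),$$
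where now $\psi\in\mathcal L_{j-1}$. The first is in $\mathcal L_j$.

For the second, put $d=2\rho_{j-1}$. The existence of a witness within distance $d$ of $\bar x$ is expressible in $\mathcal L_j$. For the other witnesses, Lemma 16 reduces the task to the statements
$$\Theta(\bar x):\quad\text{some unnamed $y$ satisfies $\beta(y)$ and }\mathrm{dist}(\bar x,y)>d,$$
with $\beta\in\mathcal L_{j-1}$.

The existence of such a $y$ with $\mathrm{dist}(\bar x,y)\le\rho_j$ is again expressible in $\mathcal L_j$, because path atoms of radius $d$ belong to $\mathcal L_{j-1}$. If there is one, $\Theta$ holds. Assume that there is none. Then every unnamed node satisfying $\beta$ is either *near*, at distance at most $d$ from $\bar x$, or *far*, at distance greater than $\rho_j$. We must decide whether a far node exists.

There are fewer than $m^2$ pairs of entries of $\bar x$. Hence, for some $\lambda\in\{8^id:0\le i\le m^2\}$, no distance between two entries lies in $(\lambda,8\lambda]$. Choose the least such $\lambda$, and note that $d\le\lambda$ and $4\lambda\le\rho_j$.

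Having distance at most $\lambda$ is an equivalence relation on the entries. Each near node is within distance $d$ of exactly one class. Let $k$ be the number of classes that have a near node. Both $\lambda$ and $k$ are determined by formulas in $\mathcal L_j$, since $8\lambda\le2\rho_j$. We have the following distance bounds.

- Near nodes of the same class have distance at most $\lambda+2d\le3\lambda$.
- Near nodes of different classes have distance greater than $8\lambda-2d>3\lambda$.
- A near node and a far node have distance greater than $\rho_j-d\ge3\lambda$.

Consequently, every choice of the maximal set $X_{\beta,3\lambda}$ contains exactly $k$ near nodes, and it contains a far node if and only if one exists. So $\Theta$ holds if and only if $|X_{\beta,3\lambda}|>k$. As $k\le m$ and $3\lambda\le\rho_q$, this is recorded in the profile. ∎

## B Omitted Details from Section 4

*Proof of Lemma 7.* Let $Q$ be the set of prefixes of the origins of the given nodes, including the empty $A$-path. For each $p\in Q$, ending in $B$, the new initial right-hand side contains the $\eta_p$-images of the nodes and tuples of $\mathcal U_B$. For each reference $e=(B',\sigma)$ of $B$ with $pe\notin Q$, it contains the reference $(B',\eta_p(\sigma))$. All productions of $D$ are kept. The new value is isomorphic to $\mathrm{val}(A)$.

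An element of $Q$ is specified by the index of a given node and a length. To find the representation of $\eta_p(v)$, walk backwards along $p$ as long as the current node is a contact node, replacing it each time by the corresponding entry of the reference. Nodes are translated by removing or prepending an element of $Q$. All of this takes logarithmic space. ∎

*Proof of Lemma 8.* By Lemma 7, assume that $A=S$ and that the constants have values in $\mathcal U_S$. By adding a unary relation that contains all nodes, we may assume that each variable occurs in a relation atom of every disjunct. Trying all disjuncts and all identifications of terms, it then suffices to find an injective assignment that satisfies a fixed set of relation atoms and extends the values of the constants.

A *task* $(B,\Gamma,f)$ consists of a nonterminal, a non-empty set of atoms, and an injective partial map from terms to $\mathcal U_B$. It asks for an injective extension of $f$ that satisfies $\Gamma$ in $\mathrm{val}(B)$ and maps the remaining terms of $\Gamma$ to internal nodes. We start with the task given by $S$, all atoms and the values of the constants.

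A nondeterministic machine processes a task as follows. It extends $f$ to an injective map $g$ by sending some further terms to internal nodes of $\mathcal U_B$. It discards the atoms that $g$ maps to tuples of the corresponding relations of $\mathcal U_B$. It assigns each remaining atom to a reference $(B',\sigma)$ of $B$, subject to two conditions:

- the $g$-values of the terms of the atom lie in $\sigma$;
- atoms that share a term outside the domain of $g$ are assigned to the same reference.

Each reference that receives atoms yields a new task. Its map is the restriction of $g$ to the terms of these atoms, transported from $\sigma$ to $\tau_{B'}$.

Every tuple of $\mathrm{val}(B)$ comes from $\mathcal U_B$ or from one reference, and the nodes below different references are distinct. Hence the old task is solvable if and only if, for some choice, all new tasks are solvable.

The open tasks have disjoint sets of atoms, so there are constantly many of them, and each takes logarithmic space. The machine accepts when no task is left. Its configuration graph is acyclic, because a task is replaced only by tasks for referenced nonterminals. An accepting run is therefore NL-computable.

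From this run we output, for each variable, the references along which its atoms were passed and the node to which it was finally mapped. These are the representations of a satisfying tuple. ∎
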